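\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nag}{\nabla^{\gamma}}
\newcommand{\nam}{\nabla_{\!\mu}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\EE}{\mathcal{E}^N_\sigma}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\ws}{\underline{w}}
\newcommand{\Vs}{\underline{V}}
\newcommand{\rt}{\underline{\mathfrak{a}}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title{A short proof of large time existence for the Water Waves equations
with large topography variations}
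\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'esognon-Gireau proved that capillary-gravity waves of amplitude $\eps$ exist
for a time of order $1/\eps$ over a bottom of large amplitude, provided that
the product of the shallowness parameter $\mu$ and the Bond number $B_0$ is
bounded. We give a short proof of this theorem, in the same energy space and
starting from the same local existence result. On a flat strip, the Hamiltonian
is the integral of a smooth function of the unknowns and of their first
derivatives. Its Hessian controls the time derivatives, and an integration by
parts then controls the space derivatives. The argument needs no
quasilinearization and no shape derivative of the Dirichlet-Neumann operator.
In two horizontal dimensions our constants depend on a lower bound for the
transversality parameter $\gamma$. The original statement omits this
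dependence, and we show by an example that it is necessary.
\end{abstract}

\section{Introduction}
We first write down the equations. We then describe the known results and the
idea of the new proof, and fix the notations.

\subsection{Formulations of the Water Waves problem}
Let $d\in\{1,2\}$. In dimensionless variables, an ideal irrotational fluid
fills the domain
\[
\Omega_t=\{(X,z)\in\R^{d+1}:\ -1+\beta b(X)<z<\eps\zeta(t,X)\},
\]
whose depth is $h=1+\eps\zeta-\beta b$. The parameters $\eps$ and $\beta$ are
the relative amplitudes of the surface and of the bottom. We also have the
shallowness parameter $\mu$, the transversality parameter $\gamma$ and the Bond
number $B_0$; see \cite{Lannes}. We set $\nag=(\partial_x,\gamma\partial_y)$ if
$d=2$. If $d=1$, we set $\nag=\partial_x$ and $\gamma=1$.

The velocity potential $\Phi$ is determined by its value $\psi$ at the surface,
as the variational solution of
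\begin{equation}\label{laplace}
\mu\nag\cdot\nag\Phi+\partial_z^2\Phi=0\ \text{ in }\Omega_t,\qquad
\Phi_{|z=\eps\zeta}=\psi,\qquad
(\partial_z\Phi-\mu\beta\nag b\cdot\nag\Phi)_{|z=-1+\beta b}=0.
\end{equation}
The Dirichlet-Neumann operator is
$G\psi=(\partial_z\Phi-\eps\mu\nag\zeta\cdot\nag\Phi)_{|z=\eps\zeta}$. The
values of $\partial_z\Phi$ and $\nag\Phi$ at the surface are
\[
\ws=\frac{G\psi+\eps\mu\nag\zeta\cdot\nag\psi}{1+\eps^2\mu|\nag\zeta|^2},
\qquad \Vs=\nag\psi-\eps\ws\nag\zeta .
\]
In the formulation of Zakharov \cite{Zakharov} and Craig-Sulem \cite{CS}, the
unknown $U=(\zeta,\psi)$ solves
\begin{equation}\label{ww}
\begin{cases}
\displaystyle\partial_t\zeta-\frac1\mu G\psi=0,\\[2mm]
\displaystyle\partial_t\psi+\zeta+\frac\eps2|\nag\psi|^2
-\frac{\eps}{2\mu}\big(1+\eps^2\mu|\nag\zeta|^2\big)\ws^2
=\frac1{B_0}\nag\cdot\frac{\nag\zeta}{\sqrt{1+\eps^2\mu|\nag\zeta|^2}}.
\end{cases}
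\end{equation}

\subsection{Main result}
Write $a\vee b=\max(a,b)$. Alvarez-Samaniego and Lannes \cite{AL} solved the
Water Waves equations on a time interval of size $1/(\eps\vee\beta)$, uniformly
for bounded $\mu$. The version with surface tension is
\cite[Theorem 9.6]{Lannes}. When $\beta$ is of order one, this time is only of
order one. Bresch and M\'etivier \cite{BM} reached the time $1/\eps$ for the
Shallow Water equations, and M\'esognon-Gireau \cite{MG} did so for \eqref{ww}.

\begin{theorem}[\cite{MG}; see Theorem \ref{main} for the precise statement]
\label{rough}
If $\mu B_0$ is bounded, the solutions of \eqref{ww} exist and stay bounded on
$[0,T/\eps]$, with $T$ independent of $\eps$ and $\beta$ and uniform as
$\mu\to0$.
\end{theorem}

We know of no other proof of this theorem. The recent preprint of Fradin and
Melinand \cite{FM}, of which we have seen only excerpts, addresses large time
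existence for pure gravity waves. That case, $B_0=\infty$, is outside the scope
of Theorem \ref{rough} and of our method.

We keep the general plan of \cite{MG}, which comes from \cite{MS,BM}. Time
derivatives do not fall on the bottom, so they are estimated first, and space
derivatives are then deduced from the equations. In \cite{MG} both steps rest on
a quasilinear system for Alinhac's good unknowns. This requires the shape
derivative formula for $G$, five estimates on $G$ and its shape derivatives, a
second symmetrizer for the subprincipal terms, and the separate control of ten
error terms.

We replace this material by one identity. The system \eqref{ww} has the
Hamiltonian form $\partial_tU=J\nabla H(U)$, with $J$ constant and
skew-symmetric. Hence
\[
\big(\partial_t^k\nabla H(U),\,\partial_t^{k+1}U\big)=0\qquad\text{for all }k.
\]
Put $v=\partial_t^kU$ and $A=H''(U)$. For $k\ge1$ we have
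$\partial_t^k\nabla H(U)=Av+R$, where $R$ involves at most $k-1$ time
derivatives. The identity becomes
\begin{equation}\label{idea}
\frac{d}{dt}\Big(\frac12(Av,v)+(R,v)\Big)
=\frac12\big((\partial_tA)v,v\big)+(\partial_tR,v).
\end{equation}
The right-hand side involves at most $k$ time derivatives. It is of size $\eps$
for any bottom, because the quadratic part of $H$ does not contribute to it. It
remains to see that no space derivative is lost. For this we keep the potential
on a flat strip as an unknown. Then $H$ is the integral of an explicit smooth
function of the very quantities that it controls in $L^2$, and $A$ is a bounded
multiplication operator. The flattening brings in the slope
$\sqrt\mu\,\nag\zeta$, which the capillary energy controls uniformly when
$\mu B_0$ is bounded.

The ingredients are classical. Our weak formulation is Luke's variational
principle \cite{Luke} written on a strip. The Hessian of a conserved energy is
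the symmetrizer of Friedrichs and Lax \cite{FL}; see \cite{IL} for irrotational
shallow water flows. Time differentiation followed by elliptic estimates is the
method of Dafermos and Hrusa in elastodynamics \cite{DH}. For capillary waves,
energies containing time derivatives appear in \cite{RT,Lannes2}, and the
variational structure is used for the Cauchy problem in \cite{BG,SZ}. Our
contribution is to combine these ideas into a direct proof of
Theorem \ref{rough}. The only result on water waves that we quote is the local
existence theorem, from which \cite{MG} also starts. We use it only on time
intervals of size one.

\subsection{Notations}
\subsubsection{Operators and quantities}
For $\alpha\in\mathbb N^{1+d}$, $\partial^\alpha$ is a derivative in $(t,X)$,
never in $z$, and $\partial_j=\partial_{X_j}$. With $D^\gamma=-i\nag$, we set
\[
\lambda=\sqrt{\mu B_0},\qquad
\nam=\big(\nag,\mu^{-1/2}\partial_z\big),\qquad
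\PP=\frac{|D^\gamma|}{(1+\sqrt\mu|D^\gamma|)^{1/2}} .
\]
The map $\Sigma(X,z)=(X,\eps\zeta+hz)$ sends the strip $\St=\R^d\times(-1,0)$
onto $\Omega_t$, with Jacobian $h$. We write $\phi=\Phi\circ\Sigma$, so that
$\phi_{|z=0}=\psi$.

\subsubsection{Functional spaces}
We use $|\cdot|_2$, $(\cdot,\cdot)$ and $|\cdot|_{H^n}$ for the $L^2$ norm, the
$L^2$ scalar product and the Sobolev norms of functions of $X$, which may be
vector or operator valued. A function on $\St$ is regarded as a function of $X$
with values in $L^2(-1,0)$. We set
$\dot H^2=\{f\in L^2_{loc}:\nabla f\in H^1\}$ and, on a given time interval $I$,
\[
|f|_{H^1_\sigma}^2=|f|_2^2+\frac1{B_0}|\nag f|_2^2,\qquad
\|f\|_n=\sum_{|\alpha|\le n}\sup_{I}|\partial^\alpha f|_2 .
\]
Suprema and bounds in time are understood almost everywhere.

Let $N\ge5$. We need two consequences of the embedding
$H^2(\R^d)\subset L^\infty(\R^d)$. The first is
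\begin{equation}\label{product}
\big\|\,|\partial^{\alpha_1}f_1|\cdots|\partial^{\alpha_\ell}f_\ell|\,\big\|_0
\le C\prod_{i=1}^\ell\|f_i\|_N\qquad
\text{if all }|\alpha_i|\le N\text{ and }\sum_i|\alpha_i|\le N+1 .
\end{equation}
Indeed, at most one factor has order larger than $N-2$, and the others are
bounded. The second is
\begin{equation}\label{commutator}
\|[\partial^\alpha,P]f\|_0\le C\|\nabla_{t,X}P\|_{N-1}\|f\|_{|\alpha|-1}
\qquad\text{if }1\le|\alpha|\le N .
\end{equation}
Indeed, in a term $\partial^{\alpha'}P\,\partial^{\alpha-\alpha'}f$ we put the
first factor in $L^\infty$ if $1\le|\alpha'|\le2$, and the second if
$|\alpha'|\ge3$. Both estimates apply in particular to functions of $X$ alone.

\section{Main result}
The energy and the local theory are recalled in \S\ref{s:energy} and
\S\ref{s:rt}. The theorem is stated in \S\ref{s:statement} and proved in
\S\ref{s:proof}. The role of $\gamma$ is examined in \S\ref{s:gamma}, which is
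not needed for the proof.

Throughout, we fix $t_0>d/2$ and an integer $N\ge t_0+t_0\vee2+3/2$, so that
$N\ge5$. The parameters satisfy $0<\eps,\gamma\le1$, $0\le\beta\le1$ and
$\mu,B_0>0$.

\subsection{The energy space}\label{s:energy}
The energy of \cite{Lannes,MG} is
\[
\EE(U)=|\zeta|_2^2+|\PP\psi|_{H^{t_0+3/2}}^2
+\sum_{1\le|\alpha|\le N}\Big(|\partial^\alpha\zeta|_{H^1_\sigma}^2
+\big|\PP(\partial^\alpha\psi-\eps\ws\,\partial^\alpha\zeta)\big|_2^2\Big).
\]
For initial data, the time derivatives are computed from \eqref{ww}. We denote
by $E^N_{\sigma,T}$ the set of $U\in C([0,T];H^{t_0+2}\times\dot H^2)$ with
$\EE(U)\in L^\infty(0,T)$, and by $E^N_{\sigma,0}$ the set of data of finite
energy.

Our estimates are made on a simpler quantity. For $\eta$ defined on $\R^d$ and
$\varphi$ on $\St$, let
\[
\DD(\eta,\varphi)=\big(\eta,\ B_0^{-1/2}\nag\eta,\ \nag\varphi,\
\mu^{-1/2}\partial_z\varphi\big),\qquad\text{so that}\quad
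|\DD(\eta,\varphi)|_2^2=|\eta|_{H^1_\sigma}^2+|\nam\varphi|_2^2 .
\]
Our unknown is
\[
u=(\zeta,s,p,q)=\DD(\zeta,\phi).
\]
It is a function of $(t,X)$ with values in the Hilbert space
$\mathcal H=\R\times\R^d\times L^2(-1,0)^d\times L^2(-1,0)$. Lemma \ref{equiv}
will show that bounding $\EE(U)$ amounts to bounding $\|u\|_N$.

\subsection{The Rayleigh-Taylor condition}\label{s:rt}
The Rayleigh-Taylor coefficient is
$\rt(U)=1+\eps(\partial_t+\eps\Vs\cdot\nag)\ws$. The data
$U^0=(\zeta^0,\psi^0)$ will satisfy
\begin{equation}\label{cond}
1+\eps\zeta^0-\beta b\ge h_{\min}>0,\qquad \rt(U^0)\ge a_0>0 .
\end{equation}
The coefficient $\rt$ plays no part in our energy estimates. We need it only to
apply the local existence theorem.

\begin{theorem}[{\cite[Theorem 9.6]{Lannes}}]\label{local}
Let $U^0\in E^N_{\sigma,0}$ and $b\in H^{N+1\vee t_0+1}(\R^d)$ satisfy
\eqref{cond}. There are $\tau,K>0$ such that \eqref{ww} has a solution
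$U\in E^N_{\sigma,\tau/(\eps\vee\beta)}$ with data $U^0$ and $\EE(U)\le K$. It
is unique in this class on every subinterval $[0,t]$. The numbers $\tau$ and $K$
depend only on upper bounds for $\EE(U^0)$, $1/h_{\min}$, $1/a_0$,
$|b|_{H^{N+1\vee t_0+1}}$, $\mu$ and $1/B_0$.
\end{theorem}

We only use that the solution exists on $[0,\tau]$.

\subsection{Statement of the result}\label{s:statement}
\begin{theorem}\label{main}
Let $U^0\in E^N_{\sigma,0}$ and $b\in H^{N+1\vee t_0+1}(\R^d)$ satisfy
\eqref{cond}, and let $M$ be an upper bound for
\begin{equation}\label{list}
\EE(U^0),\quad\frac1{h_{\min}},\quad\frac1{a_0},\quad
|b|_{H^{N+1\vee t_0+1}},\quad\mu B_0,\quad\mu,\quad\frac1{B_0},\quad\frac1\gamma .
\end{equation}
There are $T,C>0$, depending only on $M$, such that \eqref{ww} has a unique
solution $U\in E^N_{\sigma,T/\eps}$ with data $U^0$, and
$\EE(U)\le C$ on $[0,T/\eps]$.
\end{theorem}

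\begin{remark}
This is the main theorem of \cite{MG} (Theorems 2.2 and 2.3 of the arXiv
version), written in the original time variable. Only the first five quantities
of \eqref{list} are displayed there. The bound $\mu\le\mu_{\max}$ is a standing
assumption in the results of \cite{Lannes} on which \cite{MG} relies, and it
gives $1/B_0\le\mu_{\max}/(\mu B_0)$. So the statements agree for $d=1$, and for
$d=2$ and each fixed $\gamma>0$. As written, the statement in \cite{MG} is also
uniform as $\gamma\to0$. We do not prove this uniformity, because it is false:
see Proposition \ref{counter}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}
From now on, $C$ denotes constants that depend only on $M$, and $C(\cdot)$
denotes nondecreasing functions that depend only on $M$. The theorem follows
from an a priori estimate.

\begin{proposition}\label{key}
There are nondecreasing positive functions $\Gamma_0$ and $\Gamma$, depending
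only on $M$, with the following property. Let $U\in E^N_{\sigma,t^*}$ solve
\eqref{ww} with data $U^0$. Assume that $\EE(U)\le K$ on $[0,t^*]$, that
$\EE(U)\le K_0$ on some interval $[0,\tau_0]$ with $0<\tau_0\le t^*$, and that
\begin{equation}\label{small}
\eps(1+t^*)\,\Gamma(K)\le1 .
\end{equation}
Then $h\ge h_{\min}/2$, $\rt\ge1/2$ and $\EE(U)\le\Gamma_0(K_0)$ on $[0,t^*]$.
\end{proposition}

Let $U$ be such a solution. We enlarge $\Gamma$ finitely many times in the
course of the proof. Since $|\zeta|_{L^\infty}\le C(K)$, by \eqref{cond} and
\eqref{small} we may assume that
\begin{equation}\label{depth}
1+\theta\eps\zeta-\beta b\ge h_{\min}/2\qquad\text{for }0\le\theta\le1 .
\end{equation}
The first lemma is a comparison of norms. It is proved in
Appendix \ref{appendix}.

\begin{lemma}\label{equiv}
On every interval $I\subset[0,t^*]$, with constants independent of $I$ and
$\gamma$,
\[
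\|u\|_N\le C\big(\sup_I\EE(U)\big),\qquad
\sup_I\EE(U)\le C(\|u\|_N),\qquad
|\rt-1|\le\eps\,C(\|u\|_N).
\]
\end{lemma}

\subsubsection{The variational form of the equations}
Let $\bb=(b_0,b_1)=(\beta b,\beta\sqrt\mu\,\nag b)$. For
$u=(\zeta,s,p,q)\in\mathcal H$, the energy of a column of fluid is
\[
W_\eps(\bb,u)=\frac{\zeta^2}2
+\frac{|s|^2}{1+\sqrt{1+\eps^2\lambda^2|s|^2}}
+\int_{-1}^0\frac{|hp-qm|^2+q^2}{2h}\,dz,
\]
where
\[
h=1+\eps\zeta-b_0,\qquad m=(1+z)\eps\lambda s-zb_1 .
\]
Along the solution, $m=\sqrt\mu\,\nag(\eps\zeta+hz)$. Primes denote derivatives
with respect to $u\in\mathcal H$, and
$F=(F_\zeta,F_s,F_p,F_q)=W_\eps'(\bb,u)$ is the gradient.

\begin{lemma}[Luke's principle]\label{luke}
For all $(\eta,\varphi)\in H^1(\R^d)\times H^1(\St)$,
\begin{equation}\label{weak}
(\partial_t\zeta,\varphi_{|z=0})-(\partial_t\psi,\eta)
=\big(F,\DD(\eta,\varphi)\big).
\end{equation}
\end{lemma}

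\begin{proof}
By density, we may take $\eta$ and $\varphi$ smooth with bounded support. The
right-hand side is the variation of $\int W_\eps\,dX$ when $(\zeta,\phi)$ moves
in the direction $(\eta,\varphi)$. Let $(V,w)=\nam\Phi$. Omitting compositions
with $\Sigma$, we have $V=p-qm/h$ and $w=q/h$. The integrand in $W_\eps$ is
therefore $e=\frac h2(|V|^2+w^2)$.

By Green's formula, the variation in the direction $(0,\varphi)$ is
\[
\int_{\Omega_t}\nam\Phi\cdot\nam(\varphi\circ\Sigma^{-1})
=\frac1\mu(G\psi,\varphi_{|z=0})=(\partial_t\zeta,\varphi_{|z=0}).
\]

For the direction $(\eta,0)$, define $\vartheta$ on $\Omega_t$ by
$\vartheta\circ\Sigma=\eps(1+z)\eta$. Then $h$ varies by
$h\,\partial_z\vartheta$, and $m$ varies by
$\sqrt\mu\,\nag\vartheta+m\,\partial_z\vartheta$. Since
$\partial_he=\frac12(|V|^2-w^2)+wV\cdot m$ and $\partial_me=-hwV$, the variation
of $\int_\St e$ is
\[
\int_{\Omega_t}\Big(\frac12(|V|^2-w^2)\,\partial_z\vartheta
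-\sqrt\mu\,wV\cdot\nag\vartheta\Big).
\]
By \eqref{laplace}, $\frac12\partial_z(|V|^2-w^2)=\sqrt\mu\,\nag\cdot(wV)$. The
potential $\Phi$ is locally $H^2$ up to the boundary, and $\vartheta$ vanishes
at the bottom. So the integral reduces to the surface term
\[
\eps\int_{\R^d}\eta\Big(\frac12|\Vs|^2-\frac{\ws^2}{2\mu}
+\eps\ws\,\Vs\cdot\nag\zeta\Big)
=\eps\int_{\R^d}\eta\Big(\frac12|\nag\psi|^2
-\frac{1+\eps^2\mu|\nag\zeta|^2}{2\mu}\,\ws^2\Big).
\]
The first two terms of $W_\eps$ contribute
$(\zeta,\eta)+B_0^{-1}\big((1+\eps^2\mu|\nag\zeta|^2)^{-1/2}\nag\zeta,\nag\eta\big)$.
By the second equation of \eqref{ww}, the total is $-(\partial_t\psi,\eta)$.
\end{proof}

We now record the properties of $F$ that we need. We have
$W_\eps(\bb,u)=\eps^{-2}W_1(\bb,\eps u)$. The function $W_1$ is smooth where its
denominator $h$ is positive. Each of its derivatives is bounded on bounded sets
on which $h\ge h_{\min}/2$, uniformly for $\lambda^2\le M$. Taylor's formula
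gives
\begin{equation}\label{taylor}
F=A_0u+\eps Q,\qquad A_0=W_1''(\bb,0),\qquad
Q=Q(\bb,u)=\int_0^1(1-\theta)\,W_1'''(\bb,\theta\eps u)[u,u]\,d\theta .
\end{equation}
The operator $A_0(X)$ does not depend on time, and its quadratic form is
$2W_0(\bb,\cdot)$. By \eqref{depth}, along the solution each derivative of the
function $Q$ with respect to $(\bb,u)$ is bounded by $C(K)$, and
$|Q|\le C(K)|u|$. Moreover $|\bb|_{H^N}\le C$, and $\|u\|_N\le C(K)$ by
Lemma \ref{equiv}. The formula for $W_0$, the chain rule and \eqref{product} now
give
\begin{equation}\label{bounds}
C^{-1}\le A_0\le C,\qquad|\nabla A_0|_{H^{N-1}}\le C,\qquad\|Q\|_N\le C(K).
\end{equation}
Note that the bounds on $A_0$ do not involve $K$.

Taking $\varphi$ independent of $z$ in \eqref{weak}, we find
\begin{equation}\label{strong}
\partial_t\zeta=-\nag\cdot\int_{-1}^0(hp-qm)\,dz,\qquad
\partial_t\psi=-F_\zeta+B_0^{-1/2}\nag\cdot F_s .
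\end{equation}
Thus $\|\partial_t\psi\|_{N-1}$ is finite. Since
$\phi=\psi-\sqrt\mu\int_z^0q$ and $\nag\phi=p$, so is
$\|\nabla_{t,X}\phi\|_{N-1}$. It follows that
\begin{equation}\label{admissible}
\partial^\alpha(\zeta,\phi)\in L^\infty\big(0,t^*;H^1(\R^d)\times H^1(\St)\big)
\qquad\text{for }1\le|\alpha|\le N .
\end{equation}
These derivatives may therefore be used as test functions in \eqref{weak}.

\subsubsection{Time derivatives}
\begin{lemma}\label{time}
For $0\le k\le N$, we have
$|\partial_t^ku|_2^2\le C(K_0)+\eps(1+t^*)\,C(K)$ on $[0,t^*]$.
\end{lemma}

\begin{proof}
Let $v=\partial_t^ku$ and $A=W_\eps''(\bb,u)=A_0+\eps Q'$, which is symmetric.
Since $\bb$ does not depend on time,
\[
\partial_t^kF=Av+R,\qquad R=\eps\big(\partial_t^kQ-Q'\partial_t^ku\big).
\]
For $k=0$ we have $R=\eps(Q-Q'u)$, and for $k=1$ we have $R=0$. For $k\ge2$, $R$
is a sum of terms
$\eps Q^{(\ell)}[\partial_t^{j_1}u,\dots,\partial_t^{j_\ell}u]$ with
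$1\le j_i\le k-1$ and $\sum j_i=k$. In all cases \eqref{product} applies to both
$R$ and $\partial_tR$, and
\begin{equation}\label{AR}
|A-A_0|_{L^\infty}+|\partial_tA|_{L^\infty}+|R|_2+|\partial_tR|_2\le\eps\,C(K).
\end{equation}

We want to differentiate \eqref{weak} $k$ times and to test it with
$\partial_t^{k+1}(\zeta,\phi)$. For $k=N$ this function is not known to be
admissible, so we first average in time. For $0<\delta<\tau_0$ and
$0\le t\le t^*-\delta$, let $f_\delta(t)=\delta^{-1}\int_t^{t+\delta}f$. Apply
$f\mapsto(\partial_t^kf)_\delta$ to \eqref{weak}, and then take
$(\eta,\varphi)=\partial_t\big(\partial_t^k(\zeta,\phi)\big)_\delta$. This is a
difference quotient of $\partial_t^k(\zeta,\phi)$, so it is admissible by
\eqref{admissible}. The left-hand side is
$(\eta,\varphi_{|z=0})-(\varphi_{|z=0},\eta)=0$. Hence
\[
\big(Av_\delta+\widetilde R,\ \partial_tv_\delta\big)=0,\qquad
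\widetilde R(t)=R_\delta(t)+\frac1\delta\int_t^{t+\delta}
\big(A(t')-A(t)\big)v(t')\,dt' .
\]
As in Friedrichs' lemma, we compute
\[
\partial_t\widetilde R=(\partial_tR)_\delta
+\frac{A(t+\delta)-A(t)}\delta\,v(t+\delta)-(\partial_tA)v_\delta ,
\]
so $\widetilde R$ satisfies the same bounds \eqref{AR} as $R$, uniformly in
$\delta$. We obtain \eqref{idea} in the form
\[
\frac d{dt}\Big(\frac12(Av_\delta,v_\delta)+(\widetilde R,v_\delta)\Big)
=\frac12\big((\partial_tA)v_\delta,v_\delta\big)
+(\partial_t\widetilde R,v_\delta)\le\eps\,C(K).
\]
The differentiated quantity differs from $\frac12(A_0v_\delta,v_\delta)$ by at
most $\eps C(K)$. Also $|v_\delta(0)|_2\le C(K_0)$, by Lemma \ref{equiv} on
$[0,\tau_0]$. We integrate in time, use $C^{-1}\le A_0\le C$, and let
$\delta\to0$.
\end{proof}

\subsubsection{Space derivatives}
\begin{lemma}\label{space}
If $n\ge1$, $k\ge0$ and $k+n\le N$, then on $[0,t^*]$
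\[
|\partial_t^ku|_{H^n}\le C\big(|\partial_t^{k+1}u|_{H^{n-1}}
+|\partial_t^ku|_{H^{n-1}}\big)+\eps\,C(K).
\]
\end{lemma}

\begin{proof}
For smooth $\eta$ and $\varphi$ with bounded support,
\[
-(\partial_j\eta,\varphi_{|z=0})
=\int_\St\partial_z\big((1+z)\,\eta\,\partial_j\varphi\big)
=\int_\St\big(\eta\,\partial_j\varphi-(1+z)\,\partial_j\eta\,\partial_z\varphi\big).
\]
Since $\partial_j\eta\,\partial_z\varphi
=\lambda\,(B_0^{-1/2}\partial_j\eta)(\mu^{-1/2}\partial_z\varphi)$, we get
\begin{equation}\label{pairing}
|(\partial_j\eta,\varphi_{|z=0})|
\le\frac{1+\lambda}\gamma\,|\eta|_{H^1_\sigma}\,|\nam\varphi|_2 ,
\end{equation}
and this extends to $H^1(\R^d)\times H^1(\St)$ by density.

Let $\partial^\alpha=\partial_t^k\partial_X^a$ with $|a|=n$. Write
$\partial^\alpha=\partial_j\partial^{\alpha'}$ and
$(\dot\zeta,\dot\phi)=\partial_t\partial^{\alpha'}(\zeta,\phi)$. Applying
$\partial^{\alpha'}$ to \eqref{weak} and testing with
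$-\partial_j(\eta,\varphi)$ gives
\[
\big(\partial^\alpha F,\DD(\eta,\varphi)\big)
=(\partial_j\dot\zeta,\varphi_{|z=0})+(\partial_j\eta,\dot\phi_{|z=0}).
\]
By \eqref{admissible} and density, we may take
$(\eta,\varphi)=\partial^\alpha(\zeta,\phi)$. Then \eqref{pairing} yields
\[
(\partial^\alpha F,\partial^\alpha u)
\le C\,|\partial_t\partial^{\alpha'}u|_2\,|\partial^\alpha u|_2
\le C\,|\partial_t^{k+1}u|_{H^{n-1}}|\partial^\alpha u|_2 .
\]
On the other hand,
$\partial^\alpha F=A_0\partial^\alpha u+[\partial_X^a,A_0]\partial_t^ku
+\eps\,\partial^\alpha Q$. By \eqref{commutator} at a fixed time and
\eqref{bounds}, the last two terms are bounded in $L^2$ by
$C|\partial_t^ku|_{H^{n-1}}+\eps C(K)$. We conclude with $A_0\ge C^{-1}$.
\end{proof}

\subsubsection{End of the proof}
\begin{proof}[Proof of Proposition \ref{key}]
Induction on $n$ in Lemma \ref{space}, followed by Lemma \ref{time}, gives
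\[
\|u\|_N^2\le C\sum_{k=0}^N\|\partial_t^ku\|_0^2+\eps^2C(K)
\le C(K_0)+\eps(1+t^*)\,C(K).
\]
If $\Gamma$ is large enough, \eqref{small} implies $\|u\|_N^2\le C(K_0)+1$.
Lemma \ref{equiv} turns this into a bound $\EE(U)\le\Gamma_0(K_0)$. The same
lemma gives $|\rt-1|\le\eps C(K)\le1/2$. The bound on $h$ is \eqref{depth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{local} gives a solution on an interval $[0,\tau_0]$, with
$\tau_0\le1$ and energy at most $K_0$. Let $K_1=K_0\vee\Gamma_0(K_0)$. Let
$\tau_1\le\tau_0$ and $K_2\ge K_1$ be a time and a bound given by
Theorem \ref{local} for all data with energy at most $K_1$, depth at least
$h_{\min}/2$ and $\rt\ge1/2$. Set
\[
T_1=\frac1{3\Gamma(K_2)},\qquad T=\tau_0T_1 .
\]
All these numbers depend only on $M$. If $\eps>T_1$, then $T/\eps<\tau_0$ and
there is nothing more to prove.

Let $\eps\le T_1$. Suppose that the solution exists on $[0,t^*]$ with energy at
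most $K_1$, where $\tau_0\le t^*\le T_1/\eps$. This holds for $t^*=\tau_0$. We
have $\eps(2+t^*)\Gamma(K_2)\le1$, so Proposition \ref{key} gives
$h\ge h_{\min}/2$ and $\rt\ge1/2$ on $[0,t^*]$. We can therefore apply
Theorem \ref{local} at almost any time of $(t^*-\tau_1/2,t^*)$. It extends the
solution, in a unique way, to $[0,t^*+\tau_1/2]$, with energy at most $K_2$.
Condition \eqref{small} still holds on this interval with $K=K_2$. By
Proposition \ref{key}, the energy there is in fact at most $K_1$. After finitely
many such steps we pass the time $T_1/\eps\ge T/\eps$.
\end{proof}

\subsection{Shallow Water limit and dependence on $\gamma$}\label{s:gamma}
The factor $1/\gamma$ entered our estimates only through \eqref{pairing}, for
$\partial_j=\partial_y$. At the corresponding point of \cite{MG} (Lemma 2.10 of
the arXiv version), the derivative is assumed to contain $\partial_x$, and the
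factor does not appear. It cannot be removed. In the Shallow Water limit with
$\gamma\to0$, each line $y=\text{const}$ carries a one-dimensional wave with its
own speed, and the $y$-derivatives grow with time.

\begin{proposition}\label{counter}
For $d=2$, Theorem \ref{main} is false if $1/\gamma$ is removed from
\eqref{list}, even when $\mu B_0=1$.
\end{proposition}

\begin{proof}
Fix a nonzero $\zeta^0\in C_c^\infty((-1,1)^2)$ and take $\psi^0=0$. Let
$\chi\in C_c^\infty(\R)$ be equal to $1$ on $[-3,3]$. For $L$ large and $\eps$
small, take
\[
\beta=1,\qquad b(x,y)=L^{-1/2}\chi(x/L)\,y\,\chi(y),\qquad
\mu=\gamma=1/B_0=\eps .
\]
Then $|b|\le1/2$, and each Sobolev norm of $b$ is bounded independently of $L$.

At $t=0$, each $\partial_t^k(\zeta,\psi)$ is bounded in every $H^n$, uniformly
in $L$ and $\eps$. Indeed, if this holds up to order $k$, then it holds for
$u,\dots,\partial_t^ku$ by the elliptic estimate \eqref{elliptic}, whose
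constant does not involve $\gamma$. It then holds at order $k+1$ by
\eqref{strong}. By Step 1 of Appendix \ref{appendix}, $\EE(U^0)$ is uniformly
bounded and $\rt(U^0)=1+O(\eps)$. So all the quantities in \eqref{list} except
$1/\gamma$ are uniformly bounded.

Suppose that $\EE(U)\le C$ on $[0,T/\eps]$, with $T$ and $C$ independent of $L$
and $\eps$. By Lemma \ref{equiv}, $\|u\|_N$ is uniformly bounded. Fix $L$, let
$\eps\to0$, and put $v=\partial_x\psi$. We have $m=O(\sqrt\eps)$ in
$W^{1,\infty}$, $F_\zeta=\zeta+O(\eps)$ in $H^1$, and
$\partial_x\phi=v-\sqrt\eps\int_z^0\partial_xq$. Hence \eqref{strong} gives
\[
\partial_t\zeta+\partial_x\big((1-b)v\big)=O(\sqrt\eps),\qquad
\partial_tv+\partial_x\zeta=O(\sqrt\eps)\qquad\text{in }L^\infty(0,L;L^2).
\]
Let $(\bar\zeta,\bar v)$ solve this linear system with zero right-hand side and
data $(\zeta^0,0)$. The homogeneous system conserves
$\int\zeta^2+(1-b)v^2$, so $\zeta(L)\to\bar\zeta(L)$ in $L^2$. Therefore
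$|\partial_y\bar\zeta(L)|_2^2\le C$.

For $0\le t\le L$ we have
\[
\bar\zeta(t,x,y)=\frac12\sum_\pm\zeta^0\big(x\pm c(y)t,\,y\big),\qquad
c(y)=\big(1-y/\sqrt L\big)^{1/2},
\]
because these two pulses stay in the region $|x|\le3L$, $|y|\le1$, where
$1-b=c(y)^2$. At $t=L$ they have disjoint supports, and
$|c'(y)|\ge1/(3\sqrt L)$ for $|y|\le1$. Thus
\[
|\partial_y\bar\zeta(L)|_2\ge\frac{\sqrt L}6\,|\partial_x\zeta^0|_2
-\frac12|\partial_y\zeta^0|_2 ,
\]
which is a contradiction for $L$ large.
\end{proof}

\appendix
\section{The Dirichlet-Neumann problem}\label{appendix}
We prove Lemma \ref{equiv} by comparing both $\EE(U)$ and $\|u\|_N$ with
\[
\FF=\sum_{|\alpha|\le N}\big(|\partial^\alpha\zeta|_{H^1_\sigma}^2
+|\PP\partial^\alpha\psi|_2^2\big).
\]
Steps 2 and 3 are the usual trace and variational estimates on a strip, as in
\cite[Chapter 2]{Lannes}. No constant below depends on $\gamma$.

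\medskip\noindent\textit{Step 1: $\FF\le C(\EE)$ and $\EE\le C(\FF)$.}
Each of $\EE$ and $\FF$ controls $|\partial^\alpha\zeta|_{H^1_\sigma}$ for
$|\alpha|\le N$, as well as $|\PP\psi|_{H^{t_0+3/2}}$. Since
$|\nag f|_{H^\nu}\le C|\PP f|_{H^{\nu+1/2}}$, each controls
$|\nag\psi|_{W^{1,\infty}}$. By the first equation of \eqref{ww},
\begin{equation}\label{wformula}
\frac{\ws}\mu=\frac{\partial_t\zeta+\eps\nag\zeta\cdot\nag\psi}
{1+\eps^2\mu|\nag\zeta|^2},
\end{equation}
so each controls $|\ws/\mu|_{W^{1,\infty}}$. Since
$\sqrt\mu\,|\nag f|_2\le\lambda|f|_{H^1_\sigma}$, we have
\[
|\PP(\ws\,\partial^\alpha\zeta)|_2\le|\nag(\ws\,\partial^\alpha\zeta)|_2
\le C\,|\ws/\mu|_{W^{1,\infty}}\,|\partial^\alpha\zeta|_{H^1_\sigma},
\]
and both inequalities follow. Moreover, $\FF$ controls $\partial_t^2\zeta$,
$\nag\partial_t\zeta$ and $\nag\partial_t\psi$ in $H^2\subset L^\infty$. By
\eqref{wformula} it controls $|\partial_t\ws|_{L^\infty}$, and so
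$|\rt-1|\le\eps C(\FF)$.

\medskip\noindent\textit{Step 2: $\FF\le\|u\|_N^2$.}
Among the functions $\varphi$ on $\St$ with $\varphi_{|z=0}=f$, the quantity
$|\nam\varphi|_2$ is smallest for the harmonic extension
\[
f^\dagger=\frac{\cosh\big((1+z)\sqrt\mu|D^\gamma|\big)}
{\cosh\big(\sqrt\mu|D^\gamma|\big)}\,f,\qquad\text{for which}\quad
|\nam f^\dagger|_2^2=\Big(\frac{\tanh(\sqrt\mu|D^\gamma|)}{\sqrt\mu|D^\gamma|}
\nag f,\nag f\Big).
\]
Since $\frac1{1+r}\le\frac{\tanh r}r\le\frac2{1+r}$ for $r>0$, we have
\begin{equation}\label{trace}
|\PP f|_2\le|\nam f^\dagger|_2\le\sqrt2\,|\PP f|_2 .
\end{equation}
In particular $|\PP\partial^\alpha\psi|_2\le|\nam\partial^\alpha\phi|_2$, which
is the claim.

\medskip\noindent\textit{Step 3: $\|u\|_N\le C(K)$ if $\FF\le K$ on $I$.}
Only $(p,q)=\nam\phi$ has to be estimated. On the strip, \eqref{laplace} says
that $(P\nam\phi,\nam\varphi)=0$ for all $\varphi\in H^1(\St)$ vanishing at
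$z=0$, where
\[
P=\begin{pmatrix}hI_d&-m\\-m^T&(1+|m|^2)/h\end{pmatrix},\qquad
P\begin{pmatrix}p\\q\end{pmatrix}\cdot\begin{pmatrix}p\\q\end{pmatrix}
=\frac{|hp-qm|^2+q^2}h .
\]
We regard $P$ as a function of $(t,X)$ whose values are operators on
$L^2(-1,0)^{d+1}$. It is a smooth function of $(\bb,\eps\zeta,\eps s)$. So
\eqref{depth} and \eqref{product} give $C(K)^{-1}\le P\le C(K)$ and
$\|\nabla_{t,X}P\|_{N-1}\le C(K)$. Apply $\partial^\alpha$ to the equation and
take $\varphi=\partial^\alpha(\phi-\psi^\dagger)$. With \eqref{trace}, we get
\begin{equation}\label{elliptic}
|\partial^\alpha\nam\phi|_2\le C(K)\big(|\PP\partial^\alpha\psi|_2
+|[\partial^\alpha,P]\nam\phi|_2\big).
\end{equation}
The commutator vanishes if $\alpha=0$. Otherwise, by \eqref{commutator}, it is
at most $C(K)\|\nam\phi\|_{|\alpha|-1}$. Induction on $|\alpha|$ gives
$\|\nam\phi\|_N\le C(K)$. At each stage, the same computation with one
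derivative replaced by a difference quotient shows that
$\partial^\alpha\nam\phi$ does belong to $L^\infty(I;L^2)$. This completes the
proof of Lemma \ref{equiv}.\qed

\end{document}
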